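# Propagation of polarization in anisotropic elasticity in the presence of supersonic surface waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hansen proved that polarizations in elastic transmission problems propagate along broken bicharacteristics, provided the Dirichlet-to-Neumann operator is elliptic in the mixed region. We remove this hypothesis for all anisotropic media. We show that it fails on an open set of media, and that without it singularities can travel along the boundary and radiate back into the body. We prove a propagation theorem along the resulting rays with optimal Sobolev exponents. We also determine the leading polarization of Lagrangian waves, with no condition on the set where ellipticity fails.

## 1. Introduction

### 1.1 The problem

We use the setting of Hansen [H]. Let $M$ be a compact oriented Riemannian 3-manifold with boundary, $N$ a closed two-sided interior hypersurface, and $M'=M\setminus(\partial M\cup N)$. The strongly convex stiffness tensor and the density $\rho>0$ are independent of time and smooth up to each side of $N$. Put
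$$X=M'\times\mathbb R,\qquad Y=(\partial M\cup N)\times\mathbb R,\qquad P=L-\rho D_t^2,$$
where $L$ is the elasticity operator. For $f\in\mathcal E'(X)$, let $u$ be the solution of
$$Pu=f,\qquad [u]=0,\quad [Tu]=0\ \text{ on }Y,\qquad u=0\ \text{ for }t\ll0. \tag{1}$$
Here $[Tu]$ is the sum of the tractions over the sides of $Y$. At $\partial M$ there is one side, and the condition $[u]=0$ is void.

Let $p$ be the principal symbol of $P$, and let $r\ge0$ be the distance to $Y$ on a given side. A point of $\operatorname{Char}P$ is *regular* if the corresponding eigenvalue of the acoustic tensor has locally constant multiplicity. There $P$ is of real principal type, and we normalize its Hamilton field by $Ht=1$. A point $\gamma=(y,t,\eta,\tau)\in T^*Y\setminus0$ is *regular* if every characteristic covector $\gamma+\sigma\,dr$, $\sigma\in\mathbb R$, on each side is regular and has $Hr\neq0$.

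At regular points, let $|\tau|z$ be the principal symbol of the outgoing Dirichlet-to-Neumann operator, summed over the sides. Put
$$\Sigma=\{\gamma\text{ regular}:\ \tau\ne0,\ \det z(\gamma)=0\}.$$
In the elliptic region, where there is no real root $\sigma$, points of $\Sigma$ correspond to Rayleigh and Stoneley waves. The other points of $\Sigma$ lie in the mixed region and correspond to *supersonic surface waves* [GWL].

### 1.2 Previous results

Stefanov, Uhlmann and Vasy [SUV] treated the isotropic transmission problem, and Zhang [Z] its Rayleigh and Stoneley waves. The best result I know for anisotropic media is Hansen's main propagation result [H, Proposition 10.1]:

> Suppose $P$ is of real principal type and **$\Sigma$ does not meet the mixed region**. Let $f$ be a Lagrangian source transversal to $H$ whose broken bicharacteristics avoid glancing up to time $t_1$. Then $u$ is Lagrangian for $t<t_1$, and its principal symbol (the polarization) is determined by a transport equation and a reflection law.

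Hansen verifies the hypothesis in bold for isotropic media. He notes that it excludes supersonic surface waves [H, Remark 10.2].

Two general theories are related. For constant coefficients and a planar boundary phase, Benoit [B] constructs geometric optics expansions at mixed frequencies where the uniform Lopatinskii condition fails. Ivrii [I] bounds wave front sets of symmetric boundary problems by propagation cones. The qualitative part of Theorem 2(a) below is an explicit bound of that kind, and I claim no novelty for the commutator technique. To my knowledge, Theorems 1 and 3 and the sharp form of Theorem 2 are new.

### 1.3 Rays

By complex conjugation it suffices to consider $\tau<0$. We identify conic sets with their slices $\tau=-1$. We glue $\operatorname{Char}P$ to $T^*Y$ in the usual compressed topology, so that a bicharacteristic arriving at $Y$ converges to its tangential projection.

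For $\gamma\in\Sigma$, let $V(\gamma)$ be the convex hull of the vectors
$$H_{(ze|e)}(\gamma)\big/\partial_\tau(ze|e)(\gamma),\qquad 0\ne e\in\ker z(\gamma),$$
where $e$ is held fixed when differentiating. By Lemma 1 these vectors are well defined and real. If $\dim\ker z=1$, which always holds over $\partial M$, then $V=\{H_{\det z}/\partial_\tau\det z\}$.

- A *bulk segment* is an integral curve of $H$ whose interior lies over $X$.
- A *surface segment* is a Lipschitz curve in $\Sigma$ with $\dot\gamma\in V(\gamma)$ almost everywhere.
- A *ray* is a continuous curve of regular points, parametrized by $t$, that is locally a finite concatenation of such segments.
- A *broken bicharacteristic* is a ray without surface segments. It may reflect at points of $\Sigma$.

Fix a time $t_1$. A regular point is *admissible* if no broken bicharacteristic issuing from it tends to a non-regular point at a time $\le t_1$. It is *strongly admissible* if the same holds for all rays. Put $\Gamma=\operatorname{WF}(f)\cap\operatorname{Char}P$.

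### 1.4 Results

We call $f$ a *Lagrangian source* if $f\in I^{m+3/2}(\Lambda_f)$ is classical, $\Gamma$ is regular, and $H$ is transversal to $\Lambda_f$ at $\Gamma$.

If $\Gamma$ is admissible, its broken flowout lies on finitely many immersed Lagrangians. Let $\Lambda$ be their disjoint union. Define a symbol $a$ on $\Lambda$ by Hansen's initial condition and transport equation, recalled in (T2) below, and by applying at each reflection the matrix
$$\mathcal S=s_0+g\,z^\dagger k. \tag{2}$$
The smooth matrices $s_0,g,k$ are defined in §2, and $z^\dagger$ is the Moore–Penrose inverse. Off $\Sigma$ this is Hansen's reflection law. The matrix $\mathcal S$ is unitary at every regular point but can be discontinuous. Thus $a$ is measurable and locally bounded.

Fix $\psi\in C_c^\infty(\mathbb R\setminus0)$ equal to $1$ for $1\le|\tau|\le2$. Put
$$u_h=h^{m+1}\psi(hD_t)u,\qquad \mathcal N_\chi(u)=\limsup_{h\to0}\|\chi u_h\|_{L^2},\qquad \chi\in C_c^\infty(X).$$
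Modulo $O(h^\infty)$, $u_h$ depends only locally on $u$. For $u\in I^m$ on an embedded branch of $\Lambda$, the seminorm $\mathcal N_\chi(u)$ is a constant times the $L^2$ norm of the principal symbol multiplied by $\chi\psi$.

We say that $u$ *has polarization $a$* in an open set $\Omega$ if there are classical $u_j\in I^m(\Lambda)$ whose principal symbols tend to $a$ in $L^2_{\rm loc}$ and such that $\mathcal N_\chi(u-u_j)\to0$ for all $\chi\in C_c^\infty(\Omega)$. This determines $u_h$ up to $o(1)$ in $L^2_{\rm loc}(\Omega)$.

**Theorem 1 (polarization).** *Let $f$ be a Lagrangian source in an arbitrary elastic medium, and let $\Omega=(X\cap\{t<t_1\})\setminus\operatorname{sing\,supp}f$.*

*(a) If $\Gamma$ is admissible, then $u$ has polarization $a$ in $\Omega$.*

*(b) Suppose only that almost every point of $\Gamma$ is admissible, for Lebesgue measure on $\Lambda_f\cap\operatorname{Char}P$. Choose scalar cutoffs $\Pi_j\in\Psi^0$ such that $\Gamma\cap\operatorname{WF}(\Pi_j)$ is admissible and their principal symbols tend boundedly to $1$ almost everywhere on $\Gamma$. Then the solutions $u^{(j)}$ with sources $\Pi_jf$, described by (a), satisfy $\mathcal N_\chi(u-u^{(j)})\to0$ for all $\chi\in C_c^\infty(\Omega)$.*

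Nothing is assumed about $\Sigma$. The incident Lagrangian may meet it in any closed set, including one of positive measure.

Write $\operatorname{WF}^s$ for the $H^s$ wave front set, with $\operatorname{WF}^\infty=\operatorname{WF}$.

**Theorem 2 (singularities).** *Let $f\in\mathcal E'(X)$, with $\Gamma$ strongly admissible. The following hold for $t<t_1$.*

*(a) For $s\in\mathbb R\cup\{\infty\}$, let $\mathcal R^s$ be the union of the rays issuing from $\operatorname{WF}^{s-1}(f)\cap\operatorname{Char}P$. Then*
$$\operatorname{WF}^s(u)\subset\operatorname{WF}^{s-2}(f)\cup\mathcal R^s,\qquad \operatorname{WF}^{s-1/2}(u|_Y)\subset\mathcal R^s .$$

*(b) Let $f$ be a Lagrangian source. Let $\mathcal R_\Sigma$ be the closed set of points that rays from $\Gamma$ reach at or after a visit to $\Sigma$. Microlocally off $\mathcal R_\Sigma$, $u$ is a classical Lagrangian distribution on $\Lambda$ (paired with $\Lambda_f$ at the source) with principal symbol $a$.*

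Under Hansen's hypothesis no ray from $\Gamma$ meets $\Sigma$. The two notions of admissibility then agree on $\Gamma$, and Theorem 2(b) is his result.

**Theorem 3 (sharpness).** *The following hold in a flat slab, for media whose acoustic tensor has simple eigenvalues at all $\xi\ne0$.*

*(a) On a nonempty open set of media, $\Sigma$ meets the mixed region.*

*(b) There are a homogeneous medium and a Lagrangian source with $\Gamma$ strongly admissible such that $\operatorname{WF}(u)\setminus\operatorname{WF}(f)$ is not contained in the broken bicharacteristics from $\Gamma$.*

*(c) Neither exponent, $s$ or $s-\frac12$, in Theorem 2(a) can be increased, even at points reached only through a surface segment of positive length.*

So Hansen's hypothesis is not generic, and his conclusion is false as stated without it. We do not analyze propagation through non-regular points. Theorem 1(b) only shows that a null set of such rays does not affect the leading term.

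## 2. The boundary system

### 2.1 Standard tools

The sign $\equiv$ means microlocal equality modulo smooth functions.

**(T1) Energy estimate.** If $[w]=0$, then on a bounded time interval containing $t_0$,
$$\sup_t\|(w,\partial_tw)\|_{H^1\times L^2}\le C\Big(\|(w,\partial_tw)(t_0)\|_{H^1\times L^2}+\|Pw\|_{L^1_tL^2}+\|[Tw]\|_{W^{1,1}_tH^{-1/2}}\Big).$$
To see this, pair the equation with $\partial_tw$, integrate the boundary term by parts in $t$, and use Korn's inequality and the trace theorem. Moreover, if $Pw$, $[w]$, $[Tw]$ are smooth and $w$ is smooth in the past, then $w$ is smooth up to each side of $Y$ [H, §2].

**(T2) Interior propagation.** In the regular part of $\operatorname{Char}P$, away from $\operatorname{WF}^{s-1}(Pw)$, the set $\operatorname{WF}^s(w)$ is invariant under the flow of $H$; see [D]. Lagrangian solutions of $Pw\equiv0$ remain Lagrangian along this flow. Their symbols satisfy
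$$pa=0,\qquad i^{-1}D_Ha+p_sa=0,$$
where $p_s$ is the subprincipal symbol [H, Theorem 6.1]. A Lagrangian source has a local forward solution in $I^m(\Lambda_f\cup\Lambda)$. The initial value of its symbol is a smooth linear function of the symbol of $f$ [H, Proposition 6.3].

**(T3) Decoupling at regular boundary points** ([T]; [H, §7 and Proposition B.4]). On each side write
$$p(\gamma+\sigma\,dr)=A(\sigma)=A_0\sigma^2+(A_1+A_1^t)\sigma+A_2-\rho\tau^2 .$$
The matrices $A_j$ are real, $A_0$ and $A_2$ are symmetric, and $A_0>0$. The frozen traction is $T=-i(A_0D_r+A_1)$.

Real roots of $\det A$ are semisimple and have locally constant multiplicity. On $\ker A(\sigma)$, the form $A'(\sigma)$ is positive for outgoing roots and negative for incoming roots. The decaying and outgoing solutions of $A(D_r)w=0$ together span a space on which $w\mapsto w(0)\in\mathbb C^3$ is bijective.

Modulo smoothing operators, $Pu\equiv0$ decouples into a decaying block, a growing block, and one hyperbolic block for each real root. The trace of the growing block is smooth. Let $\alpha$ and $\beta$ collect the traces of the incoming and outgoing blocks on all sides. We use frames that are orthonormal for $\pm|\tau|^{-1}A'(\sigma)$. If $[u]\equiv0$ and $v=u|_Y$, then
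$$\beta\equiv Gv+S_0\alpha,\qquad |D_t|^{-1}[Tu]\equiv Zv-K\alpha. \tag{3}$$
Here $G,S_0,Z,K$ are classical operators of order $0$. Their principal symbols $g,s_0,z,k$ are independent of $t$ and give the same relations for bounded solutions of the frozen equations.

Conversely, there is a parametrix $\mathcal U(v,\alpha)$ with prescribed $v$ and $\alpha$. It is the sum of an incoming wave with trace $\alpha$, an outgoing wave with trace $\beta$, and a Poisson term that is smoothing for $r>0$. Each hyperbolic block at a fixed time is obtained from its trace by an elliptic Fourier integral operator of order $0$ associated with a canonical graph. So Sobolev and Lagrangian regularity pass between a trace and its bulk segment.

For $|\tau|\ll|\eta|$ the boundary problem is elliptic [H, Lemma 9.1]. We may therefore keep $\eta$ bounded on the slice $\tau=-1$.

### 2.2 Structure of the symbols

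**Lemma 1.** *At every regular point with $\tau<0$ the following hold.*

*(a) $s_0$ is unitary, $k=ig^*s_0$, and $z=z_1-\frac i2g^*g$ with $z_1$ Hermitian.*

*(b) $\ker z=\ker z^*\subset\ker g$ and $\operatorname{ran}k\subset\operatorname{ran}z$. The matrix (2) is unitary.*

*(c) If $0\ne e\in\ker z$, then $d(ze|e)=d(z_1e|e)$ and $\partial_\tau(ze|e)>0$. The sets $V(\gamma)$ are uniformly bounded and depend upper semicontinuously on $\gamma\in\Sigma$.*

*(d) Over $\partial M$, $\dim\ker z\le1$.*

*Proof.* (a) For a solution of $A(D_r)w=0$, differentiation shows that the flux $2\operatorname{Re}((A_0D_r+A_1)w|w)$ is independent of $r$. At $r=0$ it equals $-2\operatorname{Im}(Tw|w)$. If $w$ is a decaying solution plus $\sum e^{i\sigma r}w_\sigma$ with $\sigma$ real, the mean value of the flux at infinity is $\sum(A'(\sigma)w_\sigma|w_\sigma)$. Summing over the sides gives
$$-2\operatorname{Im}(zv-k\alpha\,|\,v)=|gv+s_0\alpha|^2-|\alpha|^2 \tag{4}$$
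for all vectors $v,\alpha$. Comparing the quadratic terms and the cross terms gives the formulas for $z$ and $k$, and $s_0^*s_0=I$.

Non-real roots come in conjugate pairs, and on each side the decaying and outgoing modes account for three of the six roots. So there are equally many incoming and outgoing modes, and $s_0$ is square.

(b) By (a), both $\ker z$ and $\ker z^*$ equal $\ker z_1\cap\ker g$. Hence
$$\operatorname{ran}k\subset\operatorname{ran}g^*\subset(\ker z^*)^\perp=\operatorname{ran}z.$$
Thus $v=z^\dagger k\alpha$ solves $zv=k\alpha$, and (4) gives $|\mathcal S\alpha|=|\alpha|$.

(c) Consider the Hermitian form
$$Q_\gamma(w,w')=\sum_{\rm sides}\int_0^\infty\!\big[((A_0D_r+A_1)w|D_rw')+(D_rw|A_1w')+((A_2-\rho\tau^2)w|w')\big]dr .$$
Suppose $w$ solves the frozen equations and $[w']=0$. Suppose also that one of $w,w'$ decays exponentially and the other is bounded, together with derivatives. Integration by parts gives
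$$Q_\gamma(w,w')=([Tw]\,|\,w'(0)). \tag{5}$$

Let $e\in\ker z(\gamma_0)$, and let $w_\gamma$ be the frozen solution with data $(v,\alpha)=(e,0)$. By (b), $w_0=w_{\gamma_0}$ decays and $[Tw_0]=0$. So $Q_{\gamma_0}(w_\gamma,w_0)=0$, and
$$|\tau|(z(\gamma)e|e)=(Q_\gamma-Q_{\gamma_0})(w_\gamma,w_0).$$
At $\tau=-1$, dominated convergence gives $d(ze|e)=(dQ)(w_0,w_0)$, which is real. In particular,
$$\partial_\tau(ze|e)=2\sum_{\rm sides}\int_0^\infty\rho|w_0|^2dr>0 .$$
From $Q_{\gamma_0}(w_0,w_0)=0$ and $A_0>0$ we get $\|D_rw_0\|\le C\|w_0\|$. Hence $|d(ze|e)|\le C\partial_\tau(ze|e)$ uniformly. Upper semicontinuity holds because limits of unit null vectors are null vectors.

(d) We adapt the real-vector argument of Barnett and Lothe (see [H, Appendix B]). A subspace of $\mathbb C^3$ of dimension at least $2$ meets its complex conjugate, so it contains a real vector $e\ne0$. If $e\in\ker z$, then $w_0(r)$ and $\overline{w_0(-r)}$ solve the same differential equation on $\mathbb R$. Both have displacement $e$ and traction $0$ at $r=0$, so they coincide. Then $w_0$ decays at both ends of $\mathbb R$, which forces $w_0=0$, a contradiction. ∎

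The algebraic form in (a) and (b) is familiar from resonance scattering theory.

**Lemma 2.** *(a) Rays are uniformly Lipschitz. Rays in a compact set of regular points have a bounded number of maximal segments.*

*(b) A uniform limit of rays that consists of regular points is a ray.*

*(c) The strongly admissible points form an open set. Up to time $t_1$, the rays from a compact set of such points fill a compact set of regular points.*

*The same statements hold for broken bicharacteristics and admissible points.*

*Proof.* At regular points, $H=H_{(pe|e)}/\partial_\tau(pe|e)$ with $0\neq e\in\ker p$. So $H$ is uniformly bounded, as is $V$. In a compact regular set, $|Hr|$ is bounded below near $Y$, so a bulk segment leaving $Y$ cannot return within a fixed short time. This gives (a).

For (b), pass to a subsequence whose break times converge. Bulk segments converge to bulk segments, because an interior contact with $Y$ would be glancing. Surface segments converge to surface segments, because $V$ is convex-valued and upper semicontinuous.

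For (c), suppose a sequence of rays has starting points tending to a strongly admissible point, and approaches the non-regular set at times $\le t_1$. By Arzelà–Ascoli, a subsequence converges to a curve that reaches a non-regular point. Up to the first such point this curve is a ray, which is a contradiction. Closedness follows from (b). ∎

## 3. Proof of Theorem 1

Put $\mathcal E_h(w)(t)=h\|(w,\partial_tw)(t)\|_{H^1\times L^2}$. Norms of homogeneous symbols are $L^2$ norms after multiplication by $\psi(\tau)$.

A *packet* is a classical $w\in I^m(\Lambda)$ with $Pw\equiv0$, given near some time and supported away from $Y$. Let $Ew$ be the exact solution of the homogeneous transmission problem with the same Cauchy data at that time. The operator $\psi(hD_t)$ commutes with the problem, so (T1) gives
$$\limsup_{h\to0}\ \sup_t\mathcal E_h((Ew)_h)\le C\|\operatorname{symb}w\| \tag{6}$$
on bounded time intervals. Since $\psi$ vanishes near $0$, bounds on $\mathcal E_h(u_h)$ near $\operatorname{supp}\chi$ imply bounds on $\mathcal N_\chi(u)$.

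**Lemma 3 (one reflection).** *Let $\gamma_0\in T^*Y$ be regular, and let $t_-<t(\gamma_0)<t_+$ be close together. Let $w$ be a packet at time $t_-$, microsupported in a sufficiently thin tube around a bulk segment arriving at $\gamma_0$. Continue $w$ as an incoming wave, and let $\mathsf a$ be the symbol of its trace $\alpha$ on the Lagrangian $\Lambda'\subset T^*Y$. Let $w^+$ be an outgoing classical wave of order $m$ whose trace is microsupported near $\gamma_0$ and has symbol $\mathsf b$ on $\Lambda'$. Then*
$$\limsup_{h\to0}\mathcal E_h\big((Ew-w-w^+)_h\big)\le C\|\mathsf b-\mathcal S\mathsf a\|.$$
*This holds at $t=t_+$ with the energy taken over $M$. It also holds uniformly on $[t_-,t_+]$ with the energy taken over any compact subset of $M'$.*

*Proof.* If $\gamma_0\notin\Sigma$, then $Ew\equiv\mathcal U(Z^{-1}K\alpha,\alpha)$ and the claim follows. So let $\gamma_0\in\Sigma$. Then $\eta\neq0$ at $\gamma_0$, because at $\eta=0$ all roots are real and there are no decaying solutions.

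*Step 1: rough amplitudes.* Choose coordinates $x$ on $Y$ in which $\Lambda'=\{x=\Theta'(\xi)\}$ [Hö2, Theorem 21.2.16]. For $c$ supported in a fixed compact part of $\Lambda'$, put
$$I_hc=\Xi_h\Big[(2\pi h)^{-3/2}\int e^{i(x\cdot\xi-\Theta(\xi))/h}c(\xi)\,d\xi\Big].$$
Here $\Xi_h$ is a fixed semiclassical cutoff equal to the identity near that part. Absorbing $\psi$ and a constant into the symbols, we have $\alpha_h=I_h\mathsf a+O_{L^2}(h)$.

For a classical $B\in\Psi^0$ with principal symbol $b$,
$$\|I_hc\|\le C\|c\|,\qquad \|BI_hc-I_h(b|_{\Lambda'}c)\|\le Ch\|c\|_{H^1}. \tag{7}$$
Indeed, the integral defines a unitary Fourier integral operator. By Egorov's theorem it conjugates the microlocalized $B$ to $\tilde b(\xi,hD_\xi)+O(h)$, where $\tilde b(\xi,0)=b|_{\Lambda'}$. Taylor's formula in the second variable gives (7).

*Step 2: an approximate solution of the boundary equation.* Fix $\epsilon>0$. By inner regularity of Lebesgue measure, there is a compact $F\subset\operatorname{supp}\mathsf a$ with
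$$\|(1-1_F)\mathsf a\|<\epsilon$$
that is a finite union of compact sets on which $z$ has constant rank. The nonzero singular values of $z$ are bounded below on $F$. So $z^\dagger=\vartheta(z^*z)z^*$ on $F$ for some smooth function $\vartheta$.

Put $\mathsf v=\vartheta(z^*z)z^*k\mathsf a$. This amplitude is smooth, and by Lemma 1(b),
$$z\mathsf v-k\mathsf a=0,\qquad g\mathsf v+s_0\mathsf a=\mathcal S\mathsf a\qquad\text{on }F.$$
Define
$$\chi_h=\big(1-h^{-1/2}\operatorname{dist}(\cdot,F)\big)_+,\qquad F_h=\{0<\operatorname{dist}(\cdot,F)\le h^{1/2}\}.$$
The sets $F_h$ decrease to the empty set, so $|F_h|\to0$. Since $z\mathsf v-k\mathsf a$ is Lipschitz and vanishes on $F$, we have almost everywhere
$$|\chi_h(z\mathsf v-k\mathsf a)|+h|\nabla\chi_h|\le C_\epsilon h^{1/2}1_{F_h}.$$
Set $\alpha'=I_h(\chi_h\mathsf a)$ and $v'=I_h(\chi_h\mathsf v)$. By (7),
$$\|Zv'-K\alpha'\|\le C_\epsilon\big(h^{1/2}|F_h|^{1/2}+h\big)=o(h^{1/2}). \tag{8}$$
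Also, in $L^2$,
$$\alpha'=I_h(1_F\mathsf a)+o(1),\qquad Gv'+S_0\alpha'=I_h(1_F\mathcal S\mathsf a)+o(1). \tag{9}$$

*Step 3: comparison with the exact solution.* Let $u'=\mathcal U(v',\alpha')$ on $[t_-,t_+]$. Then $Pu'=O(h^\infty)$, and after an $O(h^\infty)$ correction $[u']=0$. Its boundary data are microlocalized where $|\eta|\asymp|\tau|\asymp h^{-1}$. So (3) and (8) give
$$h\|[Tu']\|_{W_t^{1,1}H^{-1/2}}\le Ch\cdot h^{-2}\cdot h^{1/2}\|Zv'-K\alpha'\|+O(h^\infty)=o(1).$$

At $t_-$ only the incoming part of $u'$ is present, modulo $O(h^\infty)$. Hence (9) gives $\mathcal E_h(u'-w_h)(t_-)\le C\epsilon+o(1)$, with $C$ independent of $\epsilon$. By (T1),
$$\sup_{[t_-,t_+]}\mathcal E_h\big((Ew)_h-u'\big)\le C\epsilon+o(1).$$

The Poisson part of $u'$ is $O(h^\infty)$ away from $Y$, and everywhere at $t=t_+$. By (9) and the unitarity of $\mathcal S$, the other parts differ from $(w+w^+)_h$ in energy by at most $C(\epsilon+\|\mathsf b-\mathcal S\mathsf a\|)+o(1)$. Let $h\to0$ and then $\epsilon\to0$. ∎

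*Proof of Theorem 1.* (a) The part of $f$ microsupported off $\operatorname{Char}P$ contributes a function that is smooth in $\Omega$. Split the rest into finitely many pieces with small support. By (T2) and finite propagation speed, each piece produces the direct Lagrangian wave for a short time, and after that a solution $Ew$ with $w$ a packet.

We show that $Ew$ has the predicted polarization, by induction on the maximal number of reflections before $t_1$ of broken bicharacteristics from $\operatorname{WF}(w)$. This number is finite by Lemma 2. If it is zero, use (T1) and (T2). Otherwise, propagation by (T2) and a microlocal partition of unity reduce us to the situation of Lemma 3.

Choose uniformly bounded smooth matrices $\mathcal S_j$ on $\Lambda'$, homogeneous of degree $0$, that tend to $\mathcal S$ almost everywhere. Quantize extensions of them and apply these to $\alpha$. This gives outgoing waves $w_j^+$ with trace symbols $\mathcal S_j\mathsf a$.

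By Lemma 3, $w+w_j^+$ approximates $Ew$ in $X$ up to time $t_+$. By the same lemma and (T1), $Ew_j^+$ approximates $Ew$ after $t_+$. The induction hypothesis applies to the packets $w_j^+$. Transport and multiplication by $\mathcal S$ are continuous on $L^2_{\rm loc}$, so the polarizations of $Ew_j^+$ converge to the one generated by $\mathcal S\mathsf a$. A diagonal sequence completes the induction.

(b) Such cutoffs exist because the admissible set is open. Split $(1-\Pi_j)f$ as above, using a partition independent of $j$. The symbols of the resulting direct waves and packets tend to $0$ in $L^2$ by dominated convergence. Now apply (6), which needs no assumption on later rays. ∎

## 4. Proof of Theorem 2

Near a regular boundary point, (1), (3) and Lemma 1(a) give
$$Zv\equiv iG^*S_0\alpha+R\alpha,\qquad Z=Z_1-\tfrac i2G^*G+R', \tag{10}$$
with $Z_1=Z_1^*$ and $R,R'\in\Psi^{-1}$. The forcing term contains the same factor $G^*$ as the dissipation. This is why the outgoing wave loses no derivatives.

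The next lemma uses the commutator method of Hörmander [Hö1, §3.5] and Ivrii [I]. Our sign convention is $\{z_1,t\}=\partial_\tau z_1$.

**Lemma 4.** *Let $\phi$ be smooth, real and homogeneous of degree $0$, with $\phi(\gamma_0)=0$ and $\{z_1,\phi\}(\gamma_0)$ positive definite on $\ker z(\gamma_0)$. Let $s\le\infty$. Suppose $\alpha\in H^s$ on a conic neighborhood $U$ of $\gamma_0$, and $v\in H^{s-1/2}$ on $U\cap\{\phi<0\}$. Then $v\in H^{s-1/2}$ and $Gv\in H^s$ at $\gamma_0$.*

*Proof.* Use coordinates on the slice $\tau=-1$ and put $\phi_1=\phi+|\gamma-\gamma_0|^2$. By compactness of the unit sphere and continuity, there are $c_0,C_0,\epsilon>0$ such that
$$|\tau|\{z_1,\phi_1\}+C_0z^*z\ge c_0\quad\text{on }\{|\gamma-\gamma_0|\le2\epsilon\}\subset U. \tag{11}$$
Let $O=\{|\gamma-\gamma_0|<2\epsilon,\ \phi_1<\epsilon^2\}$. On $O\cap\{|\gamma-\gamma_0|\ge\epsilon\}$ we have $\phi<0$.

We prove $v\in H^{s-1/2}$ on $O$ for finite $s$. The neighborhoods do not depend on $s$, so the case $s=\infty$ follows. By induction in steps of $\frac12$ we may assume $v\in H^{s-1}$ on $O$.

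Let $\chi\ge0$ be supported in $|\gamma-\gamma_0|<2\epsilon$ and equal to $1$ for $|\gamma-\gamma_0|\le\epsilon$. For $0<\delta<\epsilon^2$, let $\theta\geq0$ be smooth, nonincreasing, and positive exactly on $(-\infty,\delta)$. For $0<\kappa\le1$ put
$$b=|\tau|^s(1+\kappa|\tau|)^{-1}\chi\,e^{-\lambda\phi_1}\theta(\phi_1),\qquad B=\operatorname{Op}(b).$$
Then $Bv\in L^2$. Below, $O(1)$ means bounded as $\kappa\to0$. By the induction hypothesis, remainders of order $2s-2$ contribute $O(1)$.

Write $BZ=ZB+[B,Z]$. The imaginary part of $B^*[B,Z]$ has principal symbol $b\{z_1,b\}$. Taking the imaginary part of $(BZv|Bv)$ and using (10) gives
$$\tfrac12\|GBv\|^2-\operatorname{Re}\big(\operatorname{Op}(b\{z_1,b\})v\,\big|\,v\big)\le|(BZv|Bv)|+C_1\|Bv\|_{-1/2}^2+O(1), \tag{12}$$
where $C_1$ depends only on $R'$.

Since $z_1$ is independent of $t$, it Poisson-commutes with functions of $\tau$. Hence
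$$-b\{z_1,b\}=(\lambda b^2+b_1)\{z_1,\phi_1\}+b_2 .$$
The scalar $b_1\ge0$ comes from $\theta'$. The term $b_2$ comes from $d\chi$; it has order $2s-1$ and is supported in $\{\phi<0\}$, so it contributes $O(1)$.

The symbol $|\tau|^{-1}(\lambda b^2+b_1)z^*z$ also contributes $O(1)$, because $Zv\in H^s$ on $U$. So (11) and the sharp Gårding inequality for systems give
$$-\operatorname{Re}\big(\operatorname{Op}(b\{z_1,b\})v\,\big|\,v\big)\ge c_0\lambda\|Bv\|_{-1/2}^2-O(1).$$

Finally, by (10),
$$(BZv|Bv)=i(BS_0\alpha\,|\,GBv)+\big((i[B,G^*]S_0+BR)\alpha\,\big|\,Bv\big)+O(1).$$
This is bounded by $C(1+\|GBv\|+\|Bv\|_{-1/2})$.

Choose $\lambda$ with $c_0\lambda>C_1$. Then (12) bounds $\|GBv\|$ and $\|Bv\|_{-1/2}$ uniformly in $\kappa$. The norm $\|BGv\|$ is bounded too, since $[B,G]$ has order $s-1$. Let $\kappa\to0$, and then let $\delta$ increase to $\epsilon^2$. ∎

By Lemma 1(c) we may take $\phi=t-t(\gamma_0)$. With (3) this gives
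$$\operatorname{WF}^s(\beta)\subset\operatorname{WF}^{s-1/2}(v)\cup\operatorname{WF}^s(\alpha). \tag{13}$$
Define a subset $\mathcal W^s$ of the regular set as $\operatorname{WF}^s(u)\cap\operatorname{Char}P$ over $X$, and as $\operatorname{WF}^{s-1/2}(v)\cup\operatorname{WF}^s(\alpha)$ over $Y$. By (T3) and (13), it is relatively closed.

**Lemma 5.** *Every point $\gamma_0\in\mathcal W^s$ can be traced backward along a ray in $\mathcal W^s$, until the ray meets $\operatorname{WF}^{s-1}(f)$ or tends to a non-regular point.*

*Proof.* By closedness, Lemma 2, and the vanishing of $u$ in the past, it suffices to find a short backward segment from each $\gamma_0\notin\operatorname{WF}^{s-1}(f)$. Over $X$, use (T2). If $\gamma_0\in\operatorname{WF}^s(\alpha)$, use an incoming segment.

In the remaining case $\alpha\in H^s$ near $\gamma_0$. There $F=\operatorname{WF}^{s-1/2}(v)$ is contained in $\Sigma$, by ellipticity off $\Sigma$. We construct a surface segment in $F$ by the proximal aiming method of [CLSW, Chapter 4].

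Let $x$ be near $\gamma_0$ in the slice, and let $q$ be a nearest point of $F$. We claim that some $\mathsf w\in V(q)$ satisfies
$$(x-q)\cdot\mathsf w\ge0.$$
Otherwise $\phi(\gamma)=|\gamma-x|^2-|q-x|^2$ has $d\phi>0$ on $V(q)$. This means $\{z_1,\phi\}>0$ on $\ker z(q)$. Since $F$ misses $\{\phi<0\}$, Lemma 4 would give $q\notin F$, which is false.

Start at $x_0=\gamma_0$. Choose such $q_j,\mathsf w_j$ for $x_j$, and set $x_{j+1}=x_j-\delta\mathsf w_j$. Then
$$\operatorname{dist}(x_{j+1},F)^2\le|x_{j+1}-q_j|^2\le\operatorname{dist}(x_j,F)^2+C\delta^2 .$$
On a fixed short time interval, the polygons therefore stay within $O(\delta^{1/2})$ of $F$. As $\delta\to0$, a subsequence converges to a Lipschitz curve in $F$. By convexity and upper semicontinuity, its derivative lies in $-V$ almost everywhere. Reversing it gives the required segment. ∎

*Proof of Theorem 2(a).* We first take $s=\infty$. Here we must also exclude singularities at non-regular points.

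Let $\operatorname{WF}_b(u)$ be the usual wave front set over $X$. Over $Y$, a point lies outside $\operatorname{WF}_b(u)$ if some tangential operator elliptic there makes $u$ smooth in a collar on each side. This set is closed, and by (T3) its regular part is $\mathcal W^\infty$. By Lemma 2, $\mathcal R=\mathcal R^\infty\cap\{t\le t_1\}$ is a compact set of regular points.

Put $F'=\mathcal R\cup\operatorname{WF}(f)$, and suppose that
$$F=(\operatorname{WF}_b(u)\cap\{t<t_1\})\setminus F'$$
is nonempty. Let $t_*=\inf_Ft$. A ray traced backward from $F$ cannot meet $\mathcal R$, because $\mathcal R$ is forward invariant. By Lemmas 2(a) and 5, each point of $F$ in a small neighborhood of $\mathcal R$ can thus be traced backward within $F$ for a fixed time $\epsilon>0$. Such points have $t\ge t_*+\epsilon$. Hence, for some $t_2>t_*$, the parts of $F$ and $F'$ in $\{t\le t_2\}$ are disjoint and closed.

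In a thin enough collar their tangential projections are also disjoint. Choose a tangential operator $B$ and an interior operator $B'$, each microlocally the identity near $F$ and zero near $F'$. With a collar cutoff $\chi(r)$, put
$$\tilde u=\chi Bu+(1-\chi)B'u .$$
For $t<t_2$ we have $\operatorname{WF}_b(\tilde u)\subset F$ and $\operatorname{WF}_b(u-\tilde u)\subset F'$. By (1), the singularities of $P\tilde u$, $[\tilde u]$ and $[T\tilde u]$ lie in $F\cap F'=\emptyset$. Since $\tilde u$ is smooth for $t<t_*$, (T1) makes it smooth for $t<t_2$. This contradicts the definition of $t_*$.

Thus $\operatorname{WF}_b(u)\subset F'$ for $t<t_1$. For any $s$, the backward rays of Lemma 5 therefore stay in $\mathcal R$, so they must meet $\operatorname{WF}^{s-1}(f)$. This gives $\mathcal W^s\subset\mathcal R^s$. Elliptic regularity handles the points off $\operatorname{Char}P$. ∎

*Proof of Theorem 2(b).* The set $\mathcal R_\Sigma$ is forward invariant, and it is closed by Lemma 2. Off $\mathcal R$, use (a) and the elliptic parametrix. Take an interior point of $\mathcal R\setminus\mathcal R_\Sigma$, and follow its bulk segment backward until it leaves $\mathcal R$ or meets $Y$.

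If it leaves $\mathcal R$, then $u$ is smooth there by (a). The claim follows from (T2), applied at each crossing of $\Gamma$.

If it meets $Y$ at $\gamma\in\mathcal R$, then $\gamma\notin\mathcal R_\Sigma$. So $Z$ is elliptic at $\gamma$, and
$$\beta\equiv(S_0+GZ^{-1}K)\alpha .$$
The operator here is classical with principal symbol $\mathcal S$. The incoming segments at $\gamma$ avoid $\mathcal R_\Sigma$. By induction on the number of earlier reflections, which is bounded by Lemma 2, $\alpha$ is a sum of Lagrangian distributions with the stated symbols. Hence so is $\beta$, and (T2) finishes the proof. ∎

## 5. Proof of Theorem 3

### 5.1 An explicit medium

We work in $x_3=r\ge0$, with $y=(x_1,x_2)$. For bounded times all singular supports below are compact. Cutting off and using (T1) therefore transfers the examples to a large slab $\mathbb T^2\times[0,R]$.

Take $\rho=1$ and the orthorhombic stiffness tensor with Voigt constants
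$$c_{11}=5,\quad c_{22}=\tfrac32,\quad c_{33}=108,\quad c_{66}=-c_{12}=2,\quad c_{44}=-c_{23}=3,\quad c_{55}=-c_{13}=6 .$$
The leading minors of $(c_{ij})_{i,j\le3}$ are $5,\frac72,207$, so the tensor is strongly convex. The acoustic tensor is diagonal, with entries
$$\ell_1=5\xi_1^2+2\xi_2^2+6\xi_3^2,\quad \ell_2=2\xi_1^2+\tfrac32\xi_2^2+3\xi_3^2,\quad \ell_3=6\xi_1^2+3\xi_2^2+108\xi_3^2 .$$
They satisfy $\ell_2<\ell_1<\ell_3$ for $\xi\neq0$. Media without acoustic axes of this type go back to Alshits and Lothe [AL].

Near $\zeta_0=(\eta,\tau)=((1,0),-2)$, define positive functions $\kappa_1,\kappa_3,\sigma$ by
$$6\kappa_1^2=5\eta_1^2+2\eta_2^2-\tau^2,\quad 108\kappa_3^2=6\eta_1^2+3\eta_2^2-\tau^2,\quad 3\sigma^2=\tau^2-2\eta_1^2-\tfrac32\eta_2^2 .$$
These points are regular and mixed. The bounded frozen solutions are
$$\big(v_1e^{-\kappa_1r},\ \alpha e^{-i\sigma r}+\beta e^{i\sigma r},\ v_3e^{-\kappa_3r}\big). \tag{14}$$
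We omit the common elliptic factor that normalizes $\alpha$ and $\beta$. Zero traction means
$$\kappa_1v_1=i\eta_1v_3,\qquad \sigma(\beta-\alpha)+\eta_2v_3=0,\qquad 2i\eta_1v_1+i\eta_2(\alpha+\beta)+36\kappa_3v_3=0 .$$
With $d=\sigma(36\kappa_3-2\eta_1^2/\kappa_1)$, the solution is
$$\beta=\frac{d+i\eta_2^2}{d-i\eta_2^2}\,\alpha,\qquad v_3=\frac{-2i\sigma\eta_2}{d-i\eta_2^2}\,\alpha. \tag{15}$$

At $\zeta_0$ we have $\kappa_1^2=1/6$ and $\kappa_3^2=1/54$, so $d=0$. Also $\partial_\tau d>0$ there, since both $\kappa_j$ increase with $\tau$. Locally $\Sigma=\{d=\eta_2=0\}$, and the reflection coefficient is discontinuous at $\Sigma$.

By the analytic implicit function theorem, $d-i\eta_2^2$ is an elliptic multiple of $\tau-\mu(\eta)$, where
$$\mu(\eta)=-2\eta_1+c\,\eta_2^2/\eta_1+O(\eta_2^4/\eta_1^3),\qquad \operatorname{Im}c=1/\partial_\tau d(\zeta_0)>0. \tag{16}$$
The surface segment from the origin is $\mathfrak l=\{y=(2t,0),\ (\eta,\tau)\in\mathbb R_+\zeta_0,\ t>0\}$.

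### 5.2 Proof of (b) and (c)

Let $\chi\in C_c^\infty(\mathbb R)$ have small support and equal $1$ near $0$. For large $\eta_1$ take
$$\hat\alpha(\eta,\tau)=n(\eta)\,\chi\big((\tau+2\eta_1)/\eta_1^{\delta}\big),$$
with one of the following choices.

- For (b), $\delta=1$ and $n$ is a classical symbol of order $0$. It is supported in a sufficiently thin cone about $(1,0)$ and equals $1$ near the axis.
- For (c), $0<\delta<1$ and $n=\chi(\eta_2/\sqrt{\eta_1}-1)$.

In both cases $\alpha$ is singular only at $(y,t)=0$. The multipliers (15) are locally square integrable, with polynomial growth. So superposing the modes (14) gives a tempered traction-free solution $u^\sharp$. Let $u_{\rm in}$ be its incoming part.

Each multiplier in (15) is a classical symbol plus $\varrho(\eta)/(\tau-\mu(\eta))$. Here $|\varrho|\asymp\eta_2^2/\eta_1$ for $\beta$, and $|\varrho|\asymp|\eta_2|$ for $v_3$ and likewise for $v_1$. We invert the Fourier transform in $\tau$ for $t\ne0$. Integration by parts shows that the classical part contributes $O(\eta_1^{-\infty})$, and so does removing the cutoff in $\tau$ from the pole term. By the residue theorem, the partial Fourier transforms in $y$ of $\beta,v_1,v_3$ are therefore
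$$i\,1_{t>0}\,n(\eta)\varrho(\eta)e^{it\mu(\eta)}+O(\eta_1^{-\infty}). \tag{17}$$
In particular, $u^\sharp\equiv u_{\rm in}$ for $t<0$.

For $t>0$, (16) shows that (17) is $e^{-2it\eta_1}$ times a symbol of type $\frac12$ that decreases rapidly off the direction $(1,0)$. So its singularities lie on $\mathfrak l$.

Where $\eta_2/\sqrt{\eta_1}$ is near $1$, the modulus of (17) is $\asymp1$ for $\beta$ and $\asymp\eta_1^{1/2}$ for $v_3$. This region has width $\asymp\eta_1^{1/2}$. Hence $\beta\notin H^{-3/4}$ and $v_3\notin H^{-5/4}$ on every interval of positive times. Thus
$$\mathfrak l\subset\operatorname{WF}^{-3/4}(\beta)\cap\operatorname{WF}^{-5/4}(v_3). \tag{18}$$

For (b), $u_{\rm in}$ is a classical Lagrangian solution on $\mathbb R^4$. Let $\Pi$ be a conic Fourier cutoff equal to the identity near its frequencies, and put
$$f=\Pi P(1_{t>-1}u_{\rm in}),$$
cut off outside its singular support. The Lagrangian of $f$ lies in $\{t=-1\}$, so $H$ is transversal to it. In a large slab $\Gamma$ is strongly admissible for $t_1=1$, since all rays keep their tangential frequency near $\zeta_0$.

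By (T1), the solution of (1) equals $u^\sharp$ modulo $C^\infty$ for $t>-1$. All broken bicharacteristics from $\Gamma$ reflect at $t=0$. But by (18), $u$ is singular on the bulk segment leaving $\mathfrak l$ at each positive time. This proves (b).

For (c), replace $1_{t>-1}$ by a smooth step function that changes near $t=-1$. The trace $\alpha$ lies in $H^{s'}$ exactly when
$$\int^\infty\eta_1^{2s'+1/2+\delta}\,d\eta_1<\infty .$$
So $f\in H^{s'-1}$ for all $s'<-\frac34-\frac\delta2$. By (18), $u|_Y\notin H^{-5/4}$ on $\mathfrak l$, and $u\notin H^{-3/4}$ on the segments leaving $\mathfrak l$. Since $\delta>0$ is arbitrary, neither exponent can be increased. ∎

### 5.3 Proof of (a)

Fix $\eta=(1,0)$, and vary the frozen material constants and $\tau$ near the values above. The traces of decaying solutions form a smoothly varying plane $E_c$ near $\operatorname{span}(e_1,e_3)$. Since $g=0$ on $E_c$, the compression of $z$ to $E_c$ is Hermitian.

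For the medium of §5.1, this compression has the simple eigenvalue $0$ at $\tau=-2$. Its $\tau$-derivative is positive by Lemma 1(c). So for all nearby constants there are a smoothly varying $\tau$ and a decaying solution $w\neq0$ with $Tw\perp E_c$.

Put $\Phi=(Tw|e_2)\in\mathbb C$. Since $E_c+\mathbb Ce_2=\mathbb C^3$, a zero of $\Phi$ gives a point of $\Sigma$ in the mixed region.

Let $Q_0$ and $w_0$ be the unperturbed form and solution, and put $\varphi=e_2\cos\sigma r$ with the unperturbed $\sigma$. This is a traction-free solution for the unperturbed medium. By (5), $\Phi=(Q-Q_0)(w,\varphi)$, so $d\Phi=(dQ)(w_0,\varphi)$. The variation of $\tau$ contributes nothing, because $w_0\perp\varphi$ pointwise. Varying only $c_{14}$ and $c_{16}$ gives
$$d\Phi=-iv_1\int_0^\infty e^{-\kappa_1r}\big(\sigma\sin\sigma r\;dc_{14}+i\cos\sigma r\;dc_{16}\big)dr=-iv_1\frac{\sigma^2\,dc_{14}+i\kappa_1\,dc_{16}}{\kappa_1^2+\sigma^2},$$
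where $v_1\neq0$ is the first component of $w_0(0)$. This is an isomorphism $\mathbb R^2\to\mathbb C$.

Perturb the medium slightly, so that $c_{14}=y_1$ and $c_{16}=y_2$ near $y=0$ on the boundary. Strong convexity and simplicity of the acoustic eigenvalues persist. The map $y\mapsto\Phi$ has winding number $\pm1$ on a small circle. The same holds for every smooth medium uniformly close to this one, so for each such medium $\Phi$ has a zero inside the circle. ∎
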